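\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\form}[1]{\langle\,,\rangle_{#1}}

\title{Signs of units and hyperelliptic curves\\ with no point of odd degree}
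\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In this article we give a short proof of a theorem of Bhargava, Gross and Wang: in each genus, a positive proportion of the hyperelliptic curves over $\Q$ have points everywhere locally, yet acquire no point over any number field of odd degree.

Fix $g\geq1$ and put $n=2m=2g+2$. The curves in question are given by equations
\begin{equation}\label{eq:curve}
z^2=f(x,y)=f_0x^n+f_1x^{n-1}y+\cdots+f_ny^n,
\end{equation}
where $f$ is an integral form of nonzero discriminant, and they are ordered by the height $\max|f_i|$. A curve is \emph{locally soluble} if it has points over $\R$ and over every $\Q_p$. A \emph{point of odd degree} is a point over some extension of $\Q$ of odd degree.

\begin{theorem}[{\cite[Theorem 1]{BGW}}]\label{thm:main}
For every $g\geq1$, the curves with no point of odd degree have positive lower density among the locally soluble curves \eqref{eq:curve}.
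\end{theorem}

The proof in \cite{BGW} has three parts. First, the $2$-Selmer set of $J^1=\Pic^1$ is identified with a set of orbits of pairs of symmetric matrices, by means of Fano varieties, generalized Jacobians and Galois cohomology, and these orbits are shown to have integral representatives. Second, Bhargava's count of integral orbits \cite{B} and a weighted sieve bound the average size of the Selmer set. That bound alone just fails to prove the theorem. The third part, a theorem of T.~and V.~Dokchitser on the parity of Selmer ranks in biquadratic extensions, closes the gap. Laga and Thorne \cite{LT} have since given another construction of integral orbits, using Grothendieck duality, and Bhargava, Shankar and Wang \cite{BSW} have carried the three-part argument over to number fields.

We keep the idea of showing that points would create too many orbits. However, we obtain the orbits from the units of an order, and we use no Jacobian, Selmer group or parity theorem. The main observation is the following. Suppose that $f$ is a square modulo $4$ and has exactly four real roots, and let $R$ be the order attached to $f$. Then every unit of $R$ defines an even unimodular lattice, whose signature is the alternating sum of the four signs of the unit. This sum is divisible by $8$, so it is zero.

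It follows that the signs of all the units are compatible with the real points of one of the two curves $z^2=f$ and $z^2=-3f$, and that the signs of at least half of the units are compatible with the real points of the other. There are $2^{m+2}$ units modulo squares. If both curves have points of odd degree, then, apart from rare exceptions, we obtain at least $2^{m+2}+2^{m+1}$ orbits. On average there are only about $2^{m+1}+2^{m+1}$. Comparing these numbers gives the following more precise form of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:third}
Fix $g\geq1$ and $\varepsilon>0$. There is a constant $c>0$ and, for each large $X$, a set $F(X)$ of at least $cX^{n+1}$ irreducible integral forms of degree $n$ and height less than $X$, with the following properties. For every $f\in F(X)$, the curves $z^2=f(x,y)$ and $z^2=-3f(x,y)$ are locally soluble. For a proportion at least $\frac13-\varepsilon$ of the $f\in F(X)$, at least one of the two curves has no point of odd degree.
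\end{theorem}

The proof uses no result from \cite{BGW}, \cite{B} or \cite{LT}. Beyond basic algebraic number theory, it relies on the following classical results, which are stated where they are needed: Hilbert's irreducibility theorem, Weil's bound for character sums, Ekedahl's sieve, the signature theorem for even unimodular lattices, Hermite's reduction of lattice bases, and the volume of $\SL_n(\Z)\backslash\SL_n(\R)$. Since we choose our own congruence conditions at the small primes, we do not recover the further results of \cite{BGW} on arbitrary congruence families or on average Selmer sizes.

Several ingredients have earlier sources. The description of pairs of matrices by ideals is due to Wood \cite{Wood}, and the element of $\Q[x]/(f)$ that we attach to a point is given by Cassels' $x-T$ map \cite{Cassels}. The action of units on orbits appears in work on class groups such as \cite{HSV}, and unimodular lattices attached to binary forms appear in \cite{Sw}. Even unimodular lattices built from twisted trace forms are used in \cite{GM,BT}, and relations between the signs of units and their $2$-adic properties go back at least to \cite{AF}. Our observation on signs can be seen as an elementary substitute for the quadratic forms that govern Selmer parity in \cite{PR,KMR}. Our construction of an orbit from a point is an elementary counterpart of the one in \cite{LT}, and local solubility is treated as in \cite[\S9]{PS}. Finally, the counting theorem is in substance a special case of Bhargava's \cite{B}. We follow his division into a main body and a cusp, and give a short direct proof of the upper bound that we need.

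The plan of the paper is as follows. Section~\ref{sec:family} defines the family $F(X)$. Section~\ref{sec:units} proves the restriction on signs of units. Section~\ref{sec:orbits} constructs orbits from points of odd degree. Sections~\ref{sec:local} and~\ref{sec:count} bound the number of these orbits, and Section~\ref{sec:proof} deduces Theorems~\ref{thm:main} and~\ref{thm:third}.

\section{A family of locally soluble curves}\label{sec:family}

In this section, we choose the forms to which the argument will be applied. Throughout, $d$ denotes $1$ or $-3$, and $C_d$ is the curve $z^2=df(x,y)$. For a binary form $P$ we write $P(x)=P(x,1)$.

Fix a closed Euclidean ball $\Omega$ in the space $\R^{n+1}$ of real forms, such that every form in $\Omega$ has height less than $1$, positive leading coefficient, nonzero discriminant, and exactly four real roots. Let $Y\geq n^2$ be a parameter, and put $N=8\prod_{2<p\leq Y}p$. Implied constants never depend on $X$ or $Y$, while $o(1)$ refers to limits taken with $Y$ fixed.

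We say that $S\subset\Z^r$ has \emph{density at most $\delta$} if $\#(S\cap t\mathcal B)\leq(\delta\Vol(\mathcal B)+o(1))t^r$ as $t\to\infty$, for every box $\mathcal B\subset\R^r$.

\begin{lemma}\label{lem:sieve}
Let $W\subset\mathbb A^r_\Z$ be a closed subscheme whose generic fiber has codimension at least $2$. Let $S\subset\Z^r$ be a union of residue classes, of total density $\delta$, to a modulus with no prime factor exceeding $Y$. Then the elements of $S$ that reduce into $W(\F_p)$ for some $p>Y$ have density at most $O_W(\delta/Y)$.
\end{lemma}

\begin{proof}
We have $\#W(\F_p)=O_W(p^{r-2})$, so the primes $Y<p\leq Y'$ contribute $O_W(\delta/Y)$ by the Chinese remainder theorem. Ekedahl's sieve (\cite{Ek}; see also \cite[\S9]{PS}) states that the upper density of the points of $\Z^r$ that reduce into $W(\F_p)$ for some $p>Y'$ tends to $0$ as $Y'\to\infty$.
\end{proof}

For each odd prime $p\leq Y$, fix a monic irreducible polynomial $r_p\in\F_p[x]$ of degree $n-1$.

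\begin{defn}\label{def:family}
Let $F(X)$ be the set of integral forms $f\in X\Omega$ such that:
\begin{enumerate}
\item $f(x)\equiv x^n+4x\pmod 8$, and $f(x)\equiv x\,r_p(x)\pmod p$ for every odd $p\leq Y$;
\item for every $p>Y$, the reduction of $f$ is not a square in $\overline{\F}_p[x,y]$ (in particular, it is not zero);
\item $f$ is irreducible over $\Q$.
\end{enumerate}
Let $F$ be the union of the sets $F(X)$.
\end{defn}

\begin{proposition}\label{prop:family}
For $f\in F$, both $C_1$ and $C_{-3}$ are locally soluble. Moreover,
\[
\#F(X)\geq\bigl(1-O(1/Y)-o(1)\bigr)\Vol(\Omega)\,(X/N)^{n+1}.
\]
\end{proposition}

\begin{proof}
The form $f$ has a root in $\R$ and in $\Q_p$ for odd $p\leq Y$, which gives a point on both curves. The numbers $f(1,0)$ and $-3f(1,1)$ are congruent to $1$ modulo $8$, so they are squares in $\Q_2$. For $p>Y$, the polynomial $df(x)$ is not a constant times a square modulo $p$. Weil's bound \cite[Theorem~5.41]{LN} then says that $\bigl|\sum_{x\in\F_p}\bigl(\frac{df(x)}p\bigr)\bigr|\leq(n-1)\sqrt p$. This is less than $p-n$, so $df$ takes a nonzero square value modulo $p$, and Hensel's lemma applies.

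Condition 1 defines one residue class modulo $N$. The squares form a closed cone of codimension $m\geq2$ in the space of forms, so Lemma~\ref{lem:sieve} handles Condition 2. Reducible forms have density zero by Hilbert's irreducibility theorem.
\end{proof}

\section{Self-dual lattices and signs of units}\label{sec:units}

In this section and the next, we fix $f\in F$. Let $L=\Q(\theta)$, where $f(\theta)=0$, and let $L_p=L\otimes\Q_p$. For $\alpha$ in $L^\times$ or $L_p^\times$, define the bilinear form
\[
\langle\xi,\eta\rangle_\alpha=\Tr\bigl(\alpha\xi\eta/f'(\theta)\bigr).
\]
By Euler's formula, $\Tr(\theta^i/f'(\theta))$ equals $0$ for $0\leq i\leq n-2$ and $1/f_0$ for $i=n-1$. Hence if $p\nmid f_0$, the ring $R_p=\Z_p[\theta]$ is a self-dual lattice for $\form u$, for every $u\in R_p^\times$.

The primes dividing $f_0$ are handled by a change of variable. Such a prime exceeds $Y$, so we can choose $k\in\Z$ with $p\nmid f(1,k)$. For a binary form $P$, put $\tilde P(x,y)=P(x,kx+y)$. Then the leading coefficient of $\tilde f$ is prime to $p$, and $\tilde f$ has the root $\tilde\theta=j\theta$, where $j=(1-k\theta)^{-1}$. Since $(\tilde\theta,k\tilde\theta+1)=j\cdot(\theta,1)$, homogeneity gives
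\begin{equation}\label{eq:change}
\tilde P(\tilde\theta)=j^{\deg P}P(\theta),\qquad \tilde f'(\tilde\theta)=j^{n-2}f'(\theta).
\end{equation}
In this case we put $R_p=\Z_p[\tilde\theta]$. By \eqref{eq:change}, the lattice $j^{1-m}R_p$ is self-dual for $\form u$, for every $u\in R_p^\times$.

Recall that lattices $M_p\subset L_p$, equal to $\Z_p[\theta]$ for almost all $p$, are the completions of a unique lattice $M\subset L$. In particular, the rings $R_p$ are the completions of an order $R\subset L$.

Further self-dual lattices come from binary quadratic forms. We write $[a,b,c]$ for the form $aU_1^2+bU_1U_2+cU_2^2$, of discriminant $b^2-4ac$. A lattice over $\Z$ or $\Z_p$ is \emph{even} if $\langle\xi,\xi\rangle$ is divisible by $2$ for each of its elements $\xi$.

\begin{lemma}\label{lem:lattice}
Suppose that $p\nmid f_0$. Let $q=[a,b,c]$ be a form over $\Z_p[x]$ with discriminant in $\Z_p^\times f(x)$. Suppose that $q$ specializes at $x=\theta$ to $\beta\ell^2$, where $\beta\in L_p^\times$ and $\ell:L_p^2\to L_p$ is a surjective linear form. Then $M=\ell(R_p^2)$ is even and self-dual for $\form{2\beta u}$, for every $u\in R_p^\times$.
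\end{lemma}

\begin{proof}
Since $M$ is an $R_p$-module, its dual is $M^\vee=\{\xi:2\beta\xi M\subset R_p\}$. Let $Q=\left(\begin{smallmatrix}2a&b\\b&2c\end{smallmatrix}\right)$ and view $\ell$ as a row vector, so that $Q(\theta)=2\beta\ell^t\ell$. This matrix has entries in $R_p$, so $M\subset M^\vee$. Also $\beta\xi^2\in R_p$ for $\xi\in M$, so $M$ is even.

Conversely, let $\xi\in M^\vee$, and lift $2\beta\xi\ell^t\in R_p^2$ to $w\in\Z_p[x]^2$. The adjugate of $Q(\theta)$ kills $\ell^t$. Hence $\adj(Q)w$ is divisible by $f$, and so by $\det Q$. This means that $w=Qw'$ with $w'\in\Z_p[x]^2$. Setting $x=\theta$ gives $\xi\ell^t=\ell(w'(\theta))\,\ell^t$. As $\ell$ is surjective, $\xi=\ell(w'(\theta))\in M$.
\end{proof}

Let $\theta_1<\theta_2<\theta_3<\theta_4$ be the real roots of $f$. For $\alpha\in L^\times$, let $\sgn\alpha=(s_1,s_2,s_3,s_4)\in\{\pm1\}^4$ list the signs of $\alpha$ in the corresponding real embeddings. Define two subgroups of $\{\pm1\}^4$ by
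\[
\Lambda_1=\{s_1=s_2,\ s_3=s_4\},\qquad \Lambda_{-3}=\{s_2=s_3,\ s_1=s_4\},
\]
and let $\mathcal U_d$ be the group of $u\in R^\times/R^{\times2}$ with $\sgn u\in\Lambda_d$.

\begin{proposition}\label{prop:units}
Every unit $u$ of $R$ satisfies $\sgn u\in\Lambda_1\cup\Lambda_{-3}$. Consequently,
\[
\#\mathcal U_1+\#\mathcal U_{-3}\geq 3\cdot2^{m+1}.
\]
\end{proposition}

\begin{proof}
For odd $p$, we have seen that $L_p$ contains a self-dual lattice for $\form{2u}$. For $p=2$, apply Lemma~\ref{lem:lattice} to $q=[1,x^m,(x^n-f)/4]$, with $\beta=1$ and $\ell=(1,\theta^m/2)$. This gives an even self-dual lattice. Hence $L$ contains an even unimodular $\Z$-lattice for $\form{2u}$.

The signature of an even unimodular lattice is divisible by $8$ \cite[Ch.~V, \S2]{Serre}. Each complex place of $L$ contributes $0$ to the signature, and $f'(\theta)$ has signs $(-,+,-,+)$. So the signature is $-s_1+s_2-s_3+s_4$, where $s=\sgn u$, and it must vanish. Thus $(s_1,s_3)$ equals $(s_2,s_4)$ or $(s_4,s_2)$, which is the first assertion.

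The field $L$ has $4$ real and $m-2$ complex places, so $R^\times/R^{\times2}$ has order $2^{m+2}$ by Dirichlet's unit theorem. This group is the union of its subgroups $\mathcal U_1$ and $\mathcal U_{-3}$, so it equals one of them. The other has index at most $2$, because $\Lambda_1\cap\Lambda_{-3}$ has index $2$ in each $\Lambda_d$.
\end{proof}

\section{Integral orbits from points of odd degree}\label{sec:orbits}

In this section, we attach an integral orbit to a point of odd degree, and then multiply it by units.

Let $V$ be the space of pairs $v=(A,B)$ of symmetric $n\times n$ matrices. The group $\GL_n$ acts by $\gamma\cdot v=(\gamma A\gamma^t,\gamma B\gamma^t)$, and matrices of determinant $\pm1$ preserve the \emph{invariant form}
\[
f_v(x,y)=(-1)^m\det(Ax-By).
\]
Put $\Gamma=\GL_n(\Z)$. For a lattice $M\subset L$ and $\alpha\in L^\times$, let $v(M,\alpha)$ be the pair of Gram matrices of $\form\alpha$ and $\form{\alpha\theta}$ in any basis of $M$. We use the same notation over $\Z_p$. For such a pair, $A^{-1}B$ is the matrix of multiplication by $\theta$. From this and Euler's formula we get
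\begin{equation}\label{eq:det}
f_v=\frac{(-1)^m\det A}{f_0}\,f,\qquad (-1)^m\det A\in\Nm(\alpha)\,\Q^{\times2}.
\end{equation}
An automorphism of $M$ that carries $v(M,\alpha)$ to $v(M,\alpha')$ commutes with $\theta$. It is therefore multiplication by some $\kappa\in L^\times$ with
\begin{equation}\label{eq:iso}
\kappa M=M,\qquad \alpha'=\kappa^2\alpha.
\end{equation}
In particular, the stabilizer of $v(M,\alpha)$ in $\Gamma$ is $\{\pm1\}$.

Define a coset $\Sigma_d$ of $\Lambda_d$ by $\Sigma_1=\Lambda_1$ and $\Sigma_{-3}=\{s_2=s_3,\ s_1=-s_4\}$. For $s\in\Sigma_d$, the product $s_1s_2s_3s_4$ is the sign of $d$.

\begin{defn}
A \emph{good pair for $(f,d)$} is an integral pair $v=v(M,\alpha)$ such that $f_v=df$, $\sgn\alpha\in\Sigma_d$, and $M_p$ is a free $R_p$-module for every $p\leq Y$. It is \emph{regular} if, for every $p>Y$ and every $(x:y)\in\PP^1(\overline\F_p)$, the matrix $Ax-By$ has rank at least $n-1$. We write $\omega_d(f)$ for the number of $\Gamma$-orbits of good pairs for $(f,d)$.
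\end{defn}

To clear denominators, we adapt the classical procedure for lowering the conductor of a binary quadratic form.

\begin{lemma}\label{lem:min}
Let $D\in\Z_p[x]$ be a square modulo $4$, a condition that is vacuous for odd $p$. Let $q_0$ be a binary quadratic form over $\Q_p[x]$ of discriminant $D$. Then there are $e\in\Z$ and $\gamma\in\GL_2(\Q_p[x])$ such that $p^eq_0\circ\gamma$ has coefficients in $\Z_p[x]$ and discriminant $D$.
\end{lemma}

\begin{proof}
Scaling $q_0$ gives a form $[a,b,c]$ over $\Z_p[x]$ of discriminant $p^{2i}D$ with $i\geq0$. We show how to lower $i$ when $i\geq1$.

The reduction of the form has a nontrivial zero over $\F_p(x)$. For odd $p$, this holds because its discriminant vanishes. For $p=2$, we have $b=2b'$ and $b'^2-ac\equiv h^2\pmod4$ for some $h\in\Z_2[x]$. So $ac$ is a square modulo $2$, and the reduction $[a,0,c]$ again has a zero.

By the Euclidean algorithm, elementary matrices over $\F_p[x]$ move a primitive zero to $(0,1)$. These matrices lift to $\SL_2(\Z_p[x])$, so we may assume that $p\mid c$. Then $p\mid b$ and $p^2\mid ac$. (For $p=2$, we now have $b'\equiv h\pmod 2$, hence $b'^2\equiv h^2\pmod 4$.) Thus $p\mid a$ or $p^2\mid c$, and we replace the form by $[a/p,b/p,c/p]$ or $[a,b/p,c/p^2]$, respectively.
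\end{proof}

\begin{proposition}\label{prop:exist}
If $C_d$ has a point of odd degree, then there is a good pair for $(f,d)$.
\end{proposition}

\begin{proof}
Write the point as $(x_0:1:z_0)$ or $(1:0:z_0)$. Let $P$ be an irreducible binary form over $\Q$ vanishing at its image in $\PP^1$, and let $K$ be the residue field of that image. Then $\deg P=[K:\Q]$ is odd, so $P(\theta)\neq0$. Also $z_0\in K$, because $z_0^2\in K$ and $z_0$ has odd degree over $K$.

It follows that $df>0$ at each zero of $P$ in $\PP^1(\R)$. These zeros are odd in number. None of them lies in $[\theta_1,\theta_2]\cup[\theta_3,\theta_4]$ if $d=1$, and all of them do if $d=-3$. In both cases, $\sgn P(\theta)\in\Sigma_d$.

It also follows that $df(x)$ is a square modulo $P(x)$; this is trivial if $P(x)$ is constant. So there is a form $q_0=[P,*,*]$ over $\Q[x]$ of discriminant $df$. At $x=\theta$, it becomes $P(\theta)$ times the square of a surjective linear form. For each $p$, Lemma~\ref{lem:min} therefore gives a form $q=[a,b,c]$ over $\Z_p[x]$ with
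\begin{equation}\label{eq:q}
b^2-4ac=df,\qquad q|_{x=\theta}=p^eP(\theta)\,\ell^2,\qquad \ell=(\ell_1,\ell_2)\text{ surjective}.
\end{equation}

We claim that for each $p$ there are an integer $e_p$ and a lattice $M_p\subset L_p$, free over $R_p$ if $p\leq Y$, such that $v(M_p,p^{e_p}P(\theta))$ is integral with invariant form in $\Z_p^\times df$. When $p\nmid df_0$, it suffices by \eqref{eq:det} that $M_p$ be a self-dual $R_p$-module, free if $p\leq Y$. For almost all $p$ we have $P(\theta)\in R_p^\times$, and we take $e_p=0$ and $M_p=R_p$. The remaining primes fall into four cases.

\smallskip
\emph{Case 1: $p\nmid 2df_0$.} Take $e_p=e$, and apply Lemma~\ref{lem:lattice} to \eqref{eq:q} with $u=1/2$. If $p\leq Y$, then $R_p$ is a product of two discrete valuation rings, so $M_p$ is free.

\smallskip
\emph{Case 2: $p\mid f_0$.} If $v(M_p,\alpha)=(A,B)$, then by \eqref{eq:change} the pair $(A-kB,B)$ is the one attached to $\tilde f$, $M_p$ and $j^{n-3}\alpha$. Its invariant form is $f_v(x,kx+y)$. Since $\deg P$ is odd, $j^{n-3}P(\theta)$ differs from $\tilde P(\tilde\theta)$ by a square, which can be absorbed into the lattice. So the argument of Case 1, applied to $\tilde f$ and $\tilde P$, proves the claim.

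\smallskip
\emph{Case 3: $p=2$.} By \eqref{eq:q}, we have $b\equiv x^m\pmod 2$. As $m\geq2$, the coefficient of $x$ in $b^2$ is divisible by $8$. The coefficient of $x$ in $df$ is $4$ modulo $8$, so that in $ac$ is odd. Hence $a(0)$ or $c(0)$ is odd; by symmetry, say $a(0)$. The ring $R_2$ is local with maximal ideal $(2,\theta)$, so $a(\theta)=2^eP(\theta)\ell_1^2$ is a unit of $R_2$. Take $e_2=e$ and $M_2=\ell_1R_2$.

\smallskip
\emph{Case 4: $p=3$ and $d=-3$.} The point is not at infinity, since $df_0<0$. Up to squares,
\[
\Nm P(\theta)=\Nm_{K/\Q}\bigl(f(x_0)/f_0\bigr)=\Nm_{K/\Q}\bigl(z_0^2/(df_0)\bigr),
\]
and this has odd $3$-adic valuation. Now $L_3$ is the product of $\Q_3$ and an unramified field of odd degree. So the valuations of $P(\theta)$ in the two factors have opposite parity. Choose $e_3$ and $\kappa\in L_3^\times$ so that $3^{e_3}\kappa^2P(\theta)$ has valuations $(1,0)$, and take $M_3=\kappa R_3$. The resulting pair is integral, and $\det A$ has valuation $1$.

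\smallskip
This proves the claim. Let $M$ be the lattice with completions $M_p$, and let $\alpha=P(\theta)\prod_pp^{e_p}$. Then $v=v(M,\alpha)$ is integral and $f_v=\pm df$. Since $\sgn\alpha\in\Sigma_d$, the norm of $\alpha$ has the sign of $d$, and \eqref{eq:det} gives $f_v=df$.
\end{proof}

\begin{proposition}\label{prop:many}
If there is a regular good pair for $(f,d)$, then $\omega_d(f)\geq\#\mathcal U_d$.
\end{proposition}

\begin{proof}
Let $v(M,\alpha)=(A,B)$ be such a pair, and let $p>Y$. The generator $\theta$ or $\tilde\theta$ of $R_p$ acts on $M_p$ by the $p$-integral matrix $A^{-1}B$ or $(A-kB)^{-1}B$. By regularity, the eigenspaces of this matrix over $\overline\F_p$ are one-dimensional. So $M_p/pM_p$ is a cyclic $R_p$-module, and $M_p\cong R_p$ by Nakayama's lemma. The same holds for $p\leq Y$ by definition. Hence $\{\kappa:\kappa M=M\}=R^\times$.

Let $u\in R^\times$ with $\sgn u\in\Lambda_d$. Then $uM=M$ and $\Nm u=1$, so $v(M,u\alpha)$ is a good pair. By \eqref{eq:iso}, units that are distinct modulo $R^{\times2}$ give distinct orbits.
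\end{proof}

\section{Good pairs modulo small primes}\label{sec:local}

In this section, we bound the density of the set $S_d\subset V(\Z)$ of all good pairs for $(f,d)$, as $f$ ranges over $F$. Note that $\dim V=n(n+1)$. Put
\[
\nu_p=\frac{\#\SL_n(\F_p)}{p^{n^2-1}}=\prod_{i=2}^n(1-p^{-i}),\qquad
\delta_d=\frac{2}{(|d|N)^{n+1}}\prod_{p\leq Y}\nu_p.
\]

\begin{proposition}\label{prop:density}
The set $S_d$ has density at most $\delta_d$. Its non-regular elements have density at most $O(\delta_d/Y)$.
\end{proposition}

\begin{proof}
Let $p\leq Y$ with $p\nmid d$. Put $\mathcal O=\Z/8\Z$ if $p=2$ and $\mathcal O=\F_p$ otherwise. The ring $\bar R=\mathcal O[x]/(f)$ does not depend on $f\in F$. We count the possible images in $V(\mathcal O)$ of good pairs $(A,B)$.

Since $M_p$ is free, $T=A^{-1}B$ is conjugate to the companion matrix of $f$, whose centralizer is $\bar R$. So there are at most $\#\GL_n(\mathcal O)/\#\bar R^\times$ choices for $T$. Given $T$, the matrix $A$ satisfies $AT=T^tA$ and $\det A=(-1)^md$. For two such matrices, $A_1^{-1}A_2$ commutes with $T$, so it is an element of $\bar R^\times$ of norm $1$. The number of images is therefore at most
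\[
\#\GL_n(\mathcal O)/\#\Nm(\bar R^\times).
\]
For odd $p$ the norm is surjective, since $\F_p$ is a factor of $\bar R$. The images then have density at most $\nu_p\,p^{-(n+1)}$. For $p=2$ we have $\Nm(1-x)=5$, so they have density at most $2\nu_2\,8^{-(n+1)}$.

Now let $p=3$ and $d=-3$. Over $\Z_3$, a good pair is $v(R_3,\beta)$ for some $\beta\in R_3$ whose norm has valuation $1$. So $\beta$ has valuations $(1,0)$. Modulo $3$, the matrices $A$ and $B$ therefore kill a common line, and on the quotient they induce a pair $(A',B')$ for which $A'^{-1}B'$ has characteristic polynomial $r_3$. There are $(3^n-1)/2$ lines. For each, the count above, without the determinant condition, gives at most $\#\GL_{n-1}(\F_3)$ pairs $(A',B')$. The product of these two numbers is $3^{1-n}\#\SL_n(\F_3)$. After moving the line to the first coordinate axis by an element of $\SL_n(\Z)$, we have
\[
\det(Ax-By)\equiv(A_{11}x-B_{11}y)\det(A'x-B'y)\pmod 9.
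\]
Since $-3f$ is fixed modulo $9$, this determines $A_{11}$ and $B_{11}$ modulo $9$. So at most one ninth of the lifts modulo $9$ can occur, and the images in $V(\Z/9\Z)$ have density at most $\nu_3\,9^{-(n+1)}$.

Thus $S_d$ lies in a union of residue classes modulo $|d|N$ of density at most $\delta_d$. Symmetric matrices of rank at most $n-2$ have codimension $3$. Hence the pairs for which some $Ax-By$ has rank at most $n-2$ form a closed subscheme of $V$ of codimension at least $2$, and Lemma~\ref{lem:sieve} gives the second assertion.
\end{proof}

\section{Counting orbits of bounded height}\label{sec:count}

In this section, we turn a bound on density into a bound on the number of orbits. Let $G$ be the group of real $n\times n$ matrices of determinant $\pm1$, with the Haar measure for which the integral matrices of trace zero have covolume $1$ in the Lie algebra. The formula of Minkowski and Siegel (see \cite[Ch.~III]{Weil}) states that
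\[
\Vol(\Gamma\backslash G)=\Vol\bigl(\SL_n(\Z)\backslash\SL_n(\R)\bigr)=Z,\qquad\text{where } Z=\zeta(2)\cdots\zeta(n)=\prod_p\nu_p^{-1}.
\]

\begin{theorem}\label{thm:count}
Let $S\subset S_d$ be a $\Gamma$-invariant set of density at most $\delta$. Then the number of $\Gamma$-orbits of pairs $v\in S$ with $f_v\in dX\Omega$ is at most
\[
\bigl(2^mZ\,\delta\,|d|^{n+1}\Vol(\Omega)+o(1)\bigr)X^{n+1}.
\]
\end{theorem}

We need two lemmas. The first computes a volume, and the second controls the cusp.

\begin{lemma}\label{lem:jac}
Let $h\mapsto w(h)$ be a smooth local section of the map $v\mapsto f_v$, defined on real forms $h$ with nonzero discriminant and leading coefficient. Then the Jacobian determinant of the map $(\gamma,h)\mapsto\gamma\cdot w(h)$, for $\gamma\in G$, is $\pm2^{n-1}$.
\end{lemma}

\begin{proof}
As $G$ preserves volume on $V(\R)$, we may take $\gamma=1$. The assertion then concerns only tangent spaces, and we may work over $\CC$. The group $\SL_n(\CC)$ acts with determinant $1$ on $V$ and on $\mathfrak{sl}_n$. So we may assume that $w(h)$ is diagonal, with $Ax-By$ having entries $a_i(x-\rho_iy)$. Put $\Delta=\prod_{i<j}(\rho_i-\rho_j)$, and note that $h_0=\pm\prod a_i$.

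Suppose first that the whole section is diagonal. An element $\xi\in\mathfrak{sl}_n$ changes the off-diagonal $(i,j)$ entry of $Ax-By$ by $\xi_{ij}a_j(x-\rho_jy)+\xi_{ji}a_i(x-\rho_iy)$. The off-diagonal entries therefore contribute $\pm\prod_{i<j}a_ia_j(\rho_i-\rho_j)=\pm h_0^{n-1}\Delta$ to the determinant. On diagonal pairs we have
\[
\prod_i \mathrm da_i\,\mathrm d(a_i\rho_i)=\pm h_0\,\mathrm dh_0\prod_i\mathrm d\rho_i\prod_{i<n}\frac{\mathrm da_i}{a_i}
=\pm\frac{\mathrm dh_0\cdots\mathrm dh_n}{h_0^{n-1}\Delta}\prod_{i<n}\frac{\mathrm da_i}{a_i},
\]
and $\xi$ changes $\log a_i$ by $2\xi_{ii}$ without changing $h$. So the diagonal entries contribute $\pm2^{n-1}/(h_0^{n-1}\Delta)$, and the determinant is $\pm2^{n-1}$.

In particular, $\mathfrak{sl}_n\cdot w(h)$ is the whole kernel of the derivative of $v\mapsto f_v$. Any other section through $w(h)$ therefore gives the same determinant.
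\end{proof}

\begin{lemma}\label{lem:cusp}
Let $0<\lambda_1\leq\cdots\leq\lambda_n$. The number of $\Gamma$-orbits in $S_d$ that contain a pair with $|A_{ij}|,|B_{ij}|\leq\lambda_i\lambda_j$ for all $i,j$ is
\[
O\bigl((\lambda_1/\lambda_n)^{1/2}(\lambda_1\cdots\lambda_n)^{2n+2}\bigr).
\]
\end{lemma}

\begin{proof}
We may assume that such a pair exists. Apply to it the lower triangular unipotent matrices $\gamma\in\Gamma$ with $|\gamma_{ji}|\leq\lambda_j/\lambda_i$. Since its stabilizer is $\{\pm1\}$, we obtain at least $\prod_{i<j}\lambda_j/\lambda_i$ distinct pairs in its orbit, all with entries bounded by $n^2\lambda_i\lambda_j$. The total number of integral pairs within these bounds is $O\bigl(\prod_{i\leq j}\max(1,\lambda_i\lambda_j)^2\bigr)$. So the number of orbits is $O(E\cdot(\lambda_1\cdots\lambda_n)^{2n+2})$, where
\[
E=\prod_{i<j}\frac{\lambda_i}{\lambda_j}\cdot\prod_{i,j}\mu_{ij}\cdot\prod_i\mu_{ii},\qquad \mu_{ij}=\max\Bigl(1,\frac1{\lambda_i\lambda_j}\Bigr).
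\]
If $\lambda_1\geq1$, then $E\leq\lambda_1/\lambda_n$ and we are done. Suppose that $\lambda_1<1$.

We have $\lambda_i\lambda_{n-i}\geq1$ for $0<i<n$. Otherwise the top left $i\times(n-i)$ block of $Ax-By$ would vanish, and its determinant would be reducible. Hence $\mu_{ij}=1$ for $i+j\geq n$, and $\mu_{ij}\leq\lambda_{n-j}/\lambda_i$ for $i+j<n$. The second range contains $(1,m)$, and there $\lambda_m\geq1$ gives the better bound $\mu_{1m}\leq1/\lambda_1$. Therefore
\[
\prod_{i,j}\mu_{ij}\leq\frac1{\lambda_m}\prod_{i<l<n}\frac{\lambda_l}{\lambda_i},\qquad
\prod_i\mu_{ii}\leq\prod_{i<m}\frac{\lambda_n}{\lambda_i}.
\]
It follows that $E\leq\lambda_m^{-1}\prod_{m\leq i<n}(\lambda_i/\lambda_n)\leq1/\lambda_n$. This is at most $(\lambda_1/\lambda_n)^{1/2}$, because $\lambda_1\lambda_n\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Fix one of the four elements $s\in\Sigma_d$, and consider the pairs $v=v(M,\alpha)$ with $\sgn\alpha=s$. For $h\in\Omega$, identify $\R[x]/(h)$ with $\R^4\times\CC^{m-2}$ by means of the roots of $h$, which vary smoothly. Form the real pair attached to the element $(s,1,\ldots,1)$ in the standard basis, and scale it by a positive number to obtain a pair $w(h)$ with invariant form $dh$.

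Let $f_v=dXh$. Elements of $\R^4\times\CC^{m-2}$ with the same signs differ by a square, so $v=X^{1/n}\gamma\cdot w(h)$ for some $\gamma\in\GL_n(\R)$. Comparing invariant forms shows that $\gamma\in G$. As in \eqref{eq:iso}, the stabilizer of $w(h)$ in $G$ consists of the $2^{m+2}$ square roots of $1$ in $\R^4\times\CC^{m-2}$. The stabilizer of $v$ in $\Gamma$ has order $2$. So the elements $\gamma\in G$ with $X^{1/n}\gamma\cdot w(h)\in\Gamma\cdot v$ make up exactly $2^{m+1}$ cosets $\Gamma\gamma$.

By Hermite's reduction of lattice bases, every coset $\Gamma\gamma$ contains a matrix whose rows have lengths $t_1\leq\cdots\leq t_n$ with $1\leq t_1\cdots t_n\leq c_n$, where $c_n$ depends only on $n$. Fix $\tau\geq2$, and let $\mathcal K\subset G$ be the compact set of such matrices with $t_n\leq\tau t_1$. Call an orbit \emph{cuspidal} if one of its cosets does not meet $\mathcal K$.

A cuspidal orbit contains a pair with $|A_{ij}|,|B_{ij}|\ll X^{1/n}t_it_j$, where $t_n>\tau t_1$. It is thus counted by Lemma~\ref{lem:cusp} for some integral powers $\lambda_i$ of $2$ with $\lambda_1\cdots\lambda_n\asymp X^{1/2}$ and $\lambda_n/\lambda_1=2^r>\tau/2$. For each $r$ there are $O(r^n)$ such tuples. The number of cuspidal orbits is therefore
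\begin{equation}\label{eq:tail}
O\Bigl(X^{n+1}\sum_{2^r>\tau/2}r^n2^{-r/2}\Bigr).
\end{equation}

For the other orbits, choose a continuous compactly supported function $\psi\geq0$ on $G$ that equals $1$ on $\mathcal K$. Put $\phi(\gamma)=\psi(\gamma)/\max\bigl(1,\sum_{\sigma\in\Gamma}\psi(\sigma\gamma)\bigr)$. The sum of $\phi$ over any coset is at most $1$, with equality if the coset meets $\mathcal K$. In particular, $\int_G\phi\leq Z$. Define a function on $V(\R)$ by
\[
\Phi(v)=\sum_{\substack{(\gamma,h)\in G\times\Omega\\ \gamma\cdot w(h)=v}}\phi(\gamma).
\]
By Lemma~\ref{lem:jac}, we have $\int\Phi\leq2^{n-1}Z|d|^{n+1}\Vol(\Omega)$. The function $\Phi$ is Riemann integrable, since it is bounded, compactly supported, and continuous off the null set where $f_v$ lies on the boundary of $d\Omega$. Each non-cuspidal orbit contributes $2^{m+1}$ to the sum
\[
\sum_{v\in S}\Phi(X^{-1/n}v)\leq\Bigl(\delta\int\Phi+o(1)\Bigr)X^{n+1}.
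\]
So there are at most $\bigl(2^{m-2}Z\delta|d|^{n+1}\Vol(\Omega)+o(1)\bigr)X^{n+1}$ such orbits. Add \eqref{eq:tail}, sum over the four values of $s$, and let $\tau\to\infty$.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:third}]
By Proposition~\ref{prop:family}, only the last assertion remains to be proved. Put $\mathcal N=\Vol(\Omega)(X/N)^{n+1}$, and note that $Z\prod_{p\leq Y}\nu_p=1+O(1/Y)$. Theorem~\ref{thm:count} and Proposition~\ref{prop:density} give
\begin{equation}\label{eq:upper}
\sum_{f\in F(X)}\bigl(\omega_1(f)+\omega_{-3}(f)\bigr)\leq\bigl(2\cdot2^{m+1}+O(1/Y)+o(1)\bigr)\mathcal N.
\end{equation}
Applied to the non-regular pairs, they also show that at most $(O(1/Y)+o(1))\mathcal N$ forms $f\in F(X)$ have a non-regular good pair for either value of $d$.

Let $f$ be any other form in $F(X)$, and suppose that $C_1$ and $C_{-3}$ both have points of odd degree. By Proposition~\ref{prop:exist}, good pairs exist for both values of $d$, and they are regular. Propositions~\ref{prop:many} and~\ref{prop:units} then give
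\[
\omega_1(f)+\omega_{-3}(f)\geq3\cdot2^{m+1}.
\]
Comparing with \eqref{eq:upper}, we find that both curves have points of odd degree for at most $\bigl(\frac23+O(1/Y)+o(1)\bigr)\mathcal N$ forms $f\in F(X)$. Since $\#F(X)\geq(1-O(1/Y)-o(1))\mathcal N$, the theorem follows on fixing $Y$ large enough in terms of $n$ and $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\varepsilon=1/12$ in Theorem~\ref{thm:third}. Distinct choices of $(f,d)$ give distinct forms $df$, because $f_0>0$. So for all large $X$, at least $cX^{n+1}/4$ curves \eqref{eq:curve} of height less than $3X$ are locally soluble and have no point of odd degree. The total number of curves of height less than $3X$ is $O(X^{n+1})$.
\end{proof}

\begin{remark}
The same argument shows that $\Sel_2(J^1)$ is empty for a positive proportion of locally soluble curves, as in \cite[Theorem~5]{BGW}. Suppose that this set is nonempty for $C_d$. By \cite[\S\S2, 4]{Creutz}, some $\alpha\in L^\times$ is then, at every place $\nu$, the image of a $\Q_\nu$-rational divisor of degree one under the $x-T$ map. Thus $\alpha\in P_\nu(\theta)\,\Q_\nu^\times L_\nu^{\times2}$ for a squarefree polynomial $P_\nu\in\Q_\nu[x]$ of odd degree, prime to $f$, modulo which $df$ is a square. The proof of Proposition~\ref{prop:exist} treats one place at a time and needs nothing more, so it again produces a good pair.
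\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} J.~V. Armitage and A.~Fr\"ohlich, Classnumbers and unit signatures, \emph{Mathematika} \textbf{14} (1967), 94--98.

\bibitem{BT} E.~Bayer-Fluckiger and L.~Taelman, Automorphisms of even unimodular lattices and equivariant Witt groups, arXiv:1708.05540.

\bibitem{B} M.~Bhargava, Most hyperelliptic curves over $\Q$ have no rational points, arXiv:1308.0395.

\bibitem{BGW} M.~Bhargava, B.~H. Gross and X.~Wang, A positive proportion of locally soluble hyperelliptic curves over $\Q$ have no point over any odd degree extension, with an appendix by T.~and V.~Dokchitser, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 451--493.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, Geometry-of-numbers methods over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{Cassels} J.~W.~S. Cassels, The Mordell--Weil group of curves of genus 2, in \emph{Arithmetic and Geometry, Vol.~I}, Progr. Math. \textbf{35}, Birkh\"auser, 1983, 27--60.

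\bibitem{Creutz} B.~Creutz, Explicit descent in the Picard group of a cyclic cover of the projective line, arXiv:1204.5803.

\bibitem{Ek} T.~Ekedahl, An infinite version of the Chinese remainder theorem, \emph{Comment. Math. Univ. St. Paul.} \textbf{40} (1991), 53--59.

\bibitem{GM} B.~H. Gross and C.~T. McMullen, Automorphisms of even unimodular lattices and unramified Salem numbers, \emph{J. Algebra} \textbf{257} (2002), 265--290.

\bibitem{HSV} W.~Ho, A.~Shankar and I.~Varma, Odd degree number fields with odd class number, \emph{Duke Math. J.} \textbf{167} (2018), 995--1047.

\bibitem{KMR} Z.~Klagsbrun, B.~Mazur and K.~Rubin, Disparity in Selmer ranks of quadratic twists of elliptic curves, \emph{Ann. of Math.} \textbf{178} (2013), 287--320.

\bibitem{LT} J.~Laga and J.~A. Thorne, Lower bounds on heights of odd degree points of hyperelliptic curves, arXiv:2507.08652.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

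\bibitem{PR} B.~Poonen and E.~Rains, Random maximal isotropic subspaces and Selmer groups, \emph{J. Amer. Math. Soc.} \textbf{25} (2012), 245--269.

\bibitem{PS} B.~Poonen and M.~Stoll, The Cassels--Tate pairing on polarized abelian varieties, \emph{Ann. of Math.} \textbf{150} (1999), 1109--1149.

\bibitem{Serre} J.-P. Serre, \emph{A Course in Arithmetic}, Grad. Texts in Math. \textbf{7}, Springer, 1973.

\bibitem{Sw} A.~Swaminathan, A new parametrization for ideal classes in rings defined by binary forms, and applications, arXiv:2011.13578.

\bibitem{Weil} A.~Weil, \emph{Adeles and Algebraic Groups}, Progr. Math. \textbf{23}, Birkh\"auser, 1982.

\bibitem{Wood} M.~M. Wood, Parametrization of ideal classes in rings associated to binary forms, \emph{J. Reine Angew. Math.} \textbf{689} (2014), 169--199.

\end{thebibliography}

\end{document}
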